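\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\one}{\mathbf1}
\title{\bfseries A Short Proof of the Angular Besov Refinement\\ of the Stein--Tomas Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
R.~Shahmurov and V.~Shahmurov recently proved that Fourier extension from the
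sphere is bounded from $B^0_{2,4}(\mathbb S^2)$ to $L^4(\mathbb R^3)$. We give
a short proof of this theorem and of the bilinear inequality behind it,
including the sharp gain $L/K$ for spherical-harmonic degrees $L\ll K$. We
write the squared norm of the convolution of two spherical densities as an
integral over pairs of coaxial circles, expand in Fourier series along the
circles, and apply the Cauchy--Schwarz inequality. One factor is controlled by
the size and the gradient of the low-degree density, and the other by Schur's
lemma and an elementary bound for Legendre functions. The proof needs no
decomposition of physical space and no Littlewood--Paley inequality.
\end{abstract}
\medskip
\noindent\textbf{Keywords.} Fourier restriction; Stein--Tomas inequality; angular Besov space; bilinear estimate; circular means; Legendre functions.\par
\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 42B10; Secondary 42C10, 33C55, 46E35.

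\section{Introduction}
\subsection{Why a second proof is useful}
A superposition of plane waves with frequencies on a curved surface has better
integrability than any one of the waves. For the unit sphere, with its area
measure $\sigma$, such superpositions are the values of the extension operator
\[
 Eg(x)=\int_{\Sph}e^{ix\cdot\omega}g(\omega)\,d\sigma(\omega),\qquad x\in\RR^3,
\]
and the classical bound is the Stein--Tomas inequality \cite{tomas1975,stein1993}:
\begin{equation}\label{eq:ST}
 \norm{Eg}_{L^4(\RR^3)}\le C\norm g_{L^2(\Sph)}\qquad\text{for all }g\in L^2(\Sph).
\end{equation}
Shahmurov and Shahmurov \cite{SS} discovered that the right side can be
replaced by a smaller quantity, in which the dyadic ranges of
spherical-harmonic degrees are added in $\ell^4$.

We use their notation. Let $\HH_k$ be the space of spherical harmonics of
degree $k$, let $\Pi_k$ be the orthogonal projection onto it, and let $\Lambda$
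act on $\HH_k$ as multiplication by $k+\frac12$. Fix
$\varphi_0\in C_c^\infty([0,2))$ with $\varphi_0=1$ on $[0,1]$, and put
\[
 P_0=\varphi_0(\Lambda),\qquad
 P_j=\varphi_0(2^{-j}\Lambda)-\varphi_0(2^{1-j}\Lambda),\quad j\ge1.
\]
The space $B^0_{2,4}(\Sph)$ consists of the distributions $g$ for which
\[
 \norm g_{B^0_{2,4}(\Sph)}=\Big(\sum_{j\ge0}\norm{P_jg}_2^4\Big)^{1/4}<\infty .
\]
The \emph{degrees} of $g$ are the integers $k$ with $\Pi_kg\ne0$, and $g$ is a
\emph{finite harmonic sum} if it has finitely many degrees.

The difficulty is to show that waves of very different degrees interact
weakly. In \cite{SS} this is done in physical space, where a wave of degree $K$
behaves differently at different distances from the origin. Three radial
regions are treated separately, and one of them requires a long microlocal
analysis. We show that in frequency space the same interaction can be estimated
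in one step.

\subsection{Relation to earlier restriction and spectral theory}
Both theorems below are due to \cite{SS}, as is the strategy of deducing the
first from the second. We know of no other proof of them. Our contribution is
the argument of Section~\ref{sec:bilinear}, and no result of \cite{SS} is used.

The tools are classical. The treatment of an $L^4$ extension norm through
Plancherel's theorem and a convolution of surface measures goes back to
Fefferman \cite{fefferman1970}, and Foschi \cite{foschi2015} used it to find
the best constant in \eqref{eq:ST}. The Euclidean model for the factor $L/K$ is
Bourgain's bilinear estimate for the Schr\"odinger equation in the plane
\cite{bourgain1998}. Our summation over dyadic blocks, which draws its gain
from the lowest and the highest frequency, is a familiar device in refined
Sobolev and Strichartz inequalities; see, for example, \cite{killipvisan2013}.

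The identity \eqref{eq:schur} for Fourier coefficients on circles is an
instance of Schur orthogonality. For the zeroth coefficient it follows from the
Funk--Hecke formula, and a related computation for arcs of great circles
appears in Hielscher--Potts--Quellmalz \cite{hpq}. Up to its constant, the
Legendre bound of Lemma~\ref{lem:legendre} is contained in the much finer
estimates of Casarino--Ciatti--Martini \cite{ccm2019}. We prove it directly by
the energy method of Sonin \cite[Chapter VII]{szego}.

\subsection{Main results and their interpretation}
The first statement is Theorem~1.1 of \cite{SS}.
\begin{theorem}\label{thm:main}
The operator $E$ extends uniquely from finite harmonic sums to a bounded
operator from $B^0_{2,4}(\Sph)$ to $L^4(\RR^3)$. Thus
\begin{equation}\label{eq:main}
 \boxed{\quad\norm{Eg}_{L^4(\RR^3)}\le C\norm g_{B^0_{2,4}(\Sph)},\quad}
\end{equation}
with a constant that depends at most on $\varphi_0$.
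\end{theorem}

The second statement measures the interaction of low and high degrees.
\begin{theorem}\label{thm:bilinear}
Let $L\ge1$ and $K\ge2L$. If $f\in L^2(\Sph)$ has degrees at most $L$ and
$g\in L^2(\Sph)$ has degrees at least $K$, then
\begin{equation}\label{eq:bilinear}
 \boxed{\quad\norm{Ef\,Eg}_{L^2(\RR^3)}^2\le C\frac LK\norm f_2^2\norm g_2^2,\quad}
\end{equation}
with an absolute constant $C$. The order $L/K$ cannot be improved.
\end{theorem}

Theorem~1.2 of \cite{SS} concerns data with $\Lambda$-spectra in $[L/2,2L]$
and $[K/2,2K]$. For $K\ge9L$ it follows from \eqref{eq:bilinear} with $2L$ and
$(K-1)/2$ in place of $L$ and $K$.

Where does the ratio come from? The convolution $F=f\sigma*g\sigma$ has angular
degrees at least $K/2$. Fix $\eta\in\Sph$. As $\omega$ runs over the circle of
angular radius $2\theta$ about $\eta$, the direction of $\omega+\eta$ runs over
the circle of angular radius $\theta$. Pairing $F$ with itself therefore
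amounts to testing $F$ against $f$ along circles. Such circular means gain half
an angular derivative on $F$, which gives $1/K$, and cost half a derivative on
$f$, which gives $L$.

\subsection{Plan of the proof}
Section~\ref{sec:reduction} lists the standard facts we need and deduces
Theorem~\ref{thm:main} from \eqref{eq:bilinear}. Section~\ref{sec:circles}
estimates the Fourier coefficients along circles of functions of high and of
low degree. Section~\ref{sec:bilinear} combines the two estimates and completes
the proof of Theorem~\ref{thm:main}. The optimality of $L/K$, which plays no
part in that proof, is checked in Section~\ref{sec:sharp}.

\section{Standard facts and reduction to separated bands}\label{sec:reduction}
\subsection{Spherical harmonics}
Besides \eqref{eq:ST}, we use the following textbook facts; see
\cite[Chapter IV]{steinweiss1971} and \cite[\S\S10.60, 14.30]{dlmf}. The spaces
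$\HH_k$ are irreducible and pairwise inequivalent under $SO(3)$, and
$-\Delta_{\Sph}=k(k+1)$ on $\HH_k$. In polar coordinates $(\theta,\phi)$ about
any pole, $\HH_k$ has the orthonormal basis
\begin{equation}\label{eq:basis}
 (2\pi)^{-1/2}\,Y_{k,m}(\theta)e^{im\phi},\qquad|m|\le k,
\end{equation}
where the $Y_{k,m}$ are the real associated Legendre functions, normalized by
$\int_0^\pi Y_{k,m}^2\sin\theta\,d\theta=1$. We set $Y_{k,m}=0$ for $|m|>k$.
The addition theorem gives
\begin{equation}\label{eq:addition}
 \sum_mY_{k,m}(\theta)^2=k+\tfrac12 .
\end{equation}
For a finite harmonic sum $g$,
\begin{equation}\label{eq:pw}
 Eg(r\omega)=4\pi\sum_ki^kj_k(r)\,\Pi_kg(\omega),\qquad r>0,\ \omega\in\Sph,
\end{equation}
with $j_k$ the spherical Bessel function. Until Section~\ref{sec:sharp} this
formula serves only to show that $E$ creates no new degrees. Finally, we use
the elementary identity $\sigma*\sigma=2\pi|\xi|^{-1}\one_{\{|\xi|<2\}}\,d\xi$;
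see \cite{foschi2015}.

\subsection{Summation over dyadic blocks}
\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming \eqref{eq:bilinear}]
Let $g$ be a finite harmonic sum, and put $u_j=EP_jg$ and $b_j=\norm{P_jg}_2$,
so that $Eg=\sum_ju_j$. The degrees of $P_jg$ are at most $2^{j+1}$ and, for
$j\ge1$, at least $2^{j-1}$. Hence
\[
 \norm{u_j}_4\le Cb_j,\qquad \norm{u_iu_j}_2\le C2^{-|i-j|/2}b_ib_j .
\]
The first bound is \eqref{eq:ST}. The second follows from the first if
$|i-j|\le2$, and from \eqref{eq:bilinear} otherwise.

Given four indices $j_1,\dots,j_4$, let $d$ be the difference between the
largest and the smallest. Estimate the product of the two extreme factors in
$L^2$ and each of the other two in $L^4$:
\[
 \int_{\RR^3}|u_{j_1}u_{j_2}u_{j_3}u_{j_4}|\,dx
 \le C2^{-d/2}b_{j_1}b_{j_2}b_{j_3}b_{j_4}
 \le C2^{-d/2}\big(b_{j_1}^4+b_{j_2}^4+b_{j_3}^4+b_{j_4}^4\big).
\]
Once $d$ and one index are fixed, there are at most $(2d+1)^3$ choices for the
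other three. Therefore
\begin{equation}\label{eq:absolute}
 \norm{Eg}_4^4\le\Big\|\sum_j|u_j|\Big\|_4^4
 \le C\sum_{d\ge0}(2d+1)^32^{-d/2}\sum_jb_j^4\le C\norm g_{B^0_{2,4}}^4 .
\end{equation}

For general $g\in B^0_{2,4}$, the norm $\norm{P_j(g-\sum_{k\le N}\Pi_kg)}_2$ is
at most $\norm{P_jg}_2$ and vanishes when $2^{j+1}\le N$. Thus finite harmonic
sums are dense in $B^0_{2,4}$, and the theorem follows.
\end{proof}

\section{Fourier coefficients on circles}\label{sec:circles}
For $\eta\in\Sph$, take polar coordinates $(\theta,\phi)$ with pole $\eta$,
with $\phi$ increasing counterclockwise about $\eta$. For a finite harmonic sum
$h$ and $m\in\ZZ$, put
\[
 h^\eta_m(\theta)=\frac1{2\pi}\int_0^{2\pi}h(\theta,\phi)e^{-im\phi}\,d\phi .
\]
A change of the origin of $\phi$ multiplies $h^\eta_m(\theta)$ by a unimodular
number independent of $h$ and $\theta$. Products of the form
$f^\eta_m(t)\overline{h^\eta_m(\theta)}$, which are all that we shall use, are
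therefore well-defined continuous functions of $\eta$.

We measure these coefficients with the weights
\[
 w_m(M)=M+\frac{m^2}M,\qquad M\ge1,
\]
which satisfy
\begin{equation}\label{eq:weights}
 w_m(M)\ge\max(1,|m|),\qquad
 \sum_{m\in\ZZ}\frac1{w_m(M)}\le\frac1M+\int_\RR\frac{M\,ds}{M^2+s^2}\le1+\pi .
\end{equation}

\begin{lemma}\label{lem:legendre}
Let $\lambda=k+\frac12$ and $0<\theta<\pi$. If
$\lambda\sin\theta\ge4\max(1,|m|)$, then
$Y_{k,m}(\theta)^2\le8/\sin\theta$.
\end{lemma}
\begin{proof}
Write $Y=Y_{k,m}$ and $y(t)=(\sin t)^{1/2}Y(t)$. Legendre's equation becomes
\[
 y''+qy=0,\qquad q(t)=\lambda^2-\frac{m^2-\frac14}{\sin^2t}.
\]
The interval $I=\{t\in(0,\pi):\sin t\ge\frac12\sin\theta\}$ contains $\theta$
and $[\pi/6,5\pi/6]$. On $I$ the function $q-\lambda^2$ has constant sign, is
at most $\lambda^2/4$ in modulus, and is monotone on each side of $\pi/2$.
Hence $\int_I|q'|\le\lambda^2/2$. The energy $\cE=(y')^2+qy^2$ satisfies
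$\cE'=q'y^2$, so with $S=\max_Iy^2$ we obtain
\[
 \tfrac34\lambda^2S\le\max_I\cE\le\min_I\cE+\tfrac12\lambda^2S .
\]
On $[\pi/6,5\pi/6]$ we have $(y')^2\le\big(2(Y')^2+\frac32Y^2\big)\sin t$.
Moreover $\int_0^\pi(Y')^2\sin t\,dt\le k(k+1)\le\lambda^2$, because the
gradient of \eqref{eq:basis} has squared $L^2$ norm $k(k+1)$. Thus the integral
of $\cE$ over $[\pi/6,5\pi/6]$ is at most
$2\lambda^2+\frac32+\frac54\lambda^2\le4\lambda^2$. It follows that
$\min_I\cE\le2\lambda^2$, and so $S\le8$.
\end{proof}

The next lemma is the smoothing estimate. It is important that its constant
does not depend on $M$.
\begin{lemma}\label{lem:high}
Let $h$ be a finite harmonic sum with degrees at least $J>0$. For all
$0<\theta<\pi$ and $M\ge1$,
\[
 \int_{\Sph}\sum_m\frac{|h^\eta_m(\theta)|^2}{w_m(M)}\,d\sigma(\eta)
 \le\frac{40}{J\sin\theta}\norm h_2^2 .
\]
\end{lemma}
\begin{proof}
For fixed $m$ and $\theta$, the Hermitian form
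$h\mapsto\int|h^\eta_m(\theta)|^2\,d\sigma(\eta)$ is invariant under $SO(3)$.
By Schur's lemma it equals $\sum_k\beta_k\norm{\Pi_kh}_2^2$ for some numbers
$\beta_k$, which we find by taking the trace on $\HH_k$. For each $\eta$, the
sum of $|h^\eta_m(\theta)|^2$ as $h$ runs over an orthonormal basis of $\HH_k$
does not depend on the basis. In the basis \eqref{eq:basis} with pole $\eta$ it
is $Y_{k,m}(\theta)^2/2\pi$. Integration in $\eta$ gives
$(2k+1)\beta_k=2Y_{k,m}(\theta)^2$, that is,
\begin{equation}\label{eq:schur}
 \int_{\Sph}|h^\eta_m(\theta)|^2\,d\sigma(\eta)
 =\sum_k\frac{Y_{k,m}(\theta)^2}{k+\frac12}\norm{\Pi_kh}_2^2 .
\end{equation}
Now fix $k$ and put $\lambda=k+\frac12$. For each $m$, either
Lemma~\ref{lem:legendre} applies, or
$w_m(M)\ge\max(1,|m|)>\frac14\lambda\sin\theta$. By \eqref{eq:weights} and
\eqref{eq:addition},
\[
 \sum_m\frac{Y_{k,m}(\theta)^2}{w_m(M)}
 \le\frac8{\sin\theta}\sum_m\frac1{w_m(M)}
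   +\frac4{\lambda\sin\theta}\sum_mY_{k,m}(\theta)^2
 \le\frac{40}{\sin\theta}.
\]
Divide \eqref{eq:schur} by $w_m(M)$ and sum over $m$.
\end{proof}

A function of degree at most $L$ makes at most about $1+L\sin t$ oscillations
along a circle of angular radius $t$. This suggests the choice of $M$ in the
last lemma.
\begin{lemma}\label{lem:low}
Let $f$ have degrees at most $L$, where $L\ge1$. For every $\eta\in\Sph$,
\[
 \int_0^\pi\sum_mw_m(1+L\sin t)\,|f^\eta_m(t)|^2\,dt\le CL\norm f_2^2 .
\]
\end{lemma}
\begin{proof}
We have $w_m(1+L\sin t)\le1+L\sin t+m^2/(L\sin t)$,
$|\partial_\phi f|\le|\nabla f|\sin t$ and $d\sigma=\sin t\,dt\,d\phi$. By
Parseval's identity, $2\pi$ times the left side is at most
\[
 \int_0^\pi\!\!\int_0^{2\pi}|f|^2\,d\phi\,dt+L\norm f_2^2+\frac1L\norm{\nabla f}_2^2 .
\]
Here $\norm{\nabla f}_2^2\le L(L+1)\norm f_2^2$. In the first term, the region
$\sin t\ge1/L$ contributes at most $L\norm f_2^2$. The remaining values of $t$
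have measure at most $\pi/L$, and
$\norm f_\infty^2\le(L+1)^2\norm f_2^2/4\pi$ by \eqref{eq:addition} and
Cauchy--Schwarz. They therefore contribute at most $2\pi L\norm f_2^2$.
\end{proof}

\section{The separated-band inequality}\label{sec:bilinear}
We now prove \eqref{eq:bilinear}. By \eqref{eq:ST} and truncation, we may
assume that $g$, like $f$, is a finite harmonic sum. The measure
$f\sigma*g\sigma$ is dominated by a multiple of $\sigma*\sigma$. It thus has a
density $F$ with $|F(\xi)|\le C_{f,g}|\xi|^{-1}\one_{\{|\xi|<2\}}$, and
$F\in L^2(\RR^3)$. Since $Ef(x)Eg(x)=\int e^{ix\cdot\xi}F(\xi)\,d\xi$,
Plancherel's theorem gives $\norm{Ef\,Eg}_2^2=(2\pi)^3\norm F_2^2$. By the
definition of convolution,
\begin{equation}\label{eq:pairing}
 \norm F_2^2=\int_{\Sph}\int_{\Sph}f(\omega)g(\eta)\overline{F(\omega+\eta)}
 \,d\sigma(\omega)\,d\sigma(\eta).
\end{equation}
The integral converges absolutely, because $|\xi|^{-2}$ is locally integrable.

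\smallskip\noindent\emph{The convolution has high degrees.}
By \eqref{eq:pw}, for every $r>0$ the function $Ef(r\,\cdot)$ has degrees at
most $L$ and $Eg(r\,\cdot)$ has degrees at least $K$. If $p$ is a spherical
harmonic of degree less than $K-L$, then $p\,\overline{Ef(r\,\cdot)}$ is a
polynomial of degree less than $K$, and so is orthogonal to $Eg(r\,\cdot)$.
Thus the degrees of $(Ef\,Eg)(r\,\cdot)$ are at least $K-L\ge K/2$, and they
are bounded above independently of $r$. The Fourier transform commutes with
rotations, and hence with the projections $\Pi_k$ acting in the angular
variable. After changing $F$ on a null set, we conclude that
\[
 h_\theta(\nu)=F(2\cos\theta\,\nu),\qquad \nu\in\Sph,\quad 0<\theta<\pi/2,
\]
is a finite harmonic sum in $\nu$ with degrees at least $K/2$. The substitution
$|\xi|=2\cos\theta$ gives
\begin{equation}\label{eq:polar}
 \norm F_2^2=2\int_0^{\pi/2}\frac{\sin^22\theta}{\sin\theta}\norm{h_\theta}_2^2\,d\theta .
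\end{equation}

\smallskip\noindent\emph{Expansion along coaxial circles.}
Fix $\eta$ in \eqref{eq:pairing}, and let $\omega$ have polar coordinates
$(2\theta,\phi)$ about $\eta$. Then $d\sigma(\omega)=2\sin2\theta\,d\theta\,d\phi$
and $\omega+\eta=2\cos\theta\,\nu$, where $\nu$ has polar coordinates
$(\theta,\phi)$. Parseval's identity in $\phi$ turns \eqref{eq:pairing} into
\begin{equation}\label{eq:key}
 \norm F_2^2=4\pi\int_{\Sph}\int_0^{\pi/2}g(\eta)\sin2\theta
 \sum_mf^\eta_m(2\theta)\,\overline{(h_\theta)^\eta_m(\theta)}\,d\theta\,d\sigma(\eta).
\end{equation}

\smallskip\noindent\emph{Cauchy--Schwarz.}
Put $M_\theta=1+L\sin2\theta$. From \eqref{eq:key} we get
$\norm F_2^4\le16\pi^2AB$, where
\begin{align*}
 A&=\int_{\Sph}|g(\eta)|^2\int_0^{\pi/2}\sum_mw_m(M_\theta)\,|f^\eta_m(2\theta)|^2
    \,d\theta\,d\sigma(\eta),\\
 B&=\int_0^{\pi/2}\sin^22\theta\int_{\Sph}\sum_m
    \frac{|(h_\theta)^\eta_m(\theta)|^2}{w_m(M_\theta)}\,d\sigma(\eta)\,d\theta .
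\end{align*}
Lemma~\ref{lem:low} gives $A\le CL\norm f_2^2\norm g_2^2$.
Lemma~\ref{lem:high} with $J=K/2$, followed by \eqref{eq:polar}, gives
\[
 B\le\frac{80}K\int_0^{\pi/2}\frac{\sin^22\theta}{\sin\theta}\norm{h_\theta}_2^2\,d\theta
 =\frac{40}K\norm F_2^2 .
\]
Since $\norm F_2$ is finite, $\norm F_2^2\le C(L/K)\norm f_2^2\norm g_2^2$.
This proves \eqref{eq:bilinear}, and with it Theorem~\ref{thm:main}.\qed

\section{Sharpness of the factor \texorpdfstring{$L/K$}{L/K}}\label{sec:sharp}
As in \cite{SS}, we take a concentrated zonal function for the low band and let
the high degree tend to infinity. A highest-weight harmonic for the high band
shortens the computation. Let $L\ge2$ be even, let $p_l$ be the Legendre
polynomials, and put
\[
 f(\omega)=\sum_{L\le l<2L}(2l+1)p_l(\omega_1),\qquad
 g_K(\omega)=c_K(\omega_1+i\omega_2)^K\in\HH_K,\qquad\norm{g_K}_2=1 .
\]
The $\Lambda$-spectra lie in $[L/2,2L]$ and $[K/2,2K]$, and
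$\norm f_2^2=12\pi L^2$. Write $D(\omega)=|f(\omega)|-|f(-\omega)|$.

From \eqref{eq:pw} and $rj_l(r)=\sin(r-l\pi/2)+O_l(1/r)$ we obtain
\[
 rEf(r\omega)=-2\pi i\big(e^{ir}f(\omega)-e^{-ir}f(-\omega)\big)+O_L(1/r),
\]
and hence $|rEf(r\omega)|^2\ge4\pi^2D(\omega)^2-C_L/r$ for all $r>0$. Also
$|Eg_K(r\omega)|=4\pi|j_K(r)g_K(\omega)|$, and the Weber--Schafheitlin formula
\cite[\S10.22]{dlmf} gives
\[
 \int_0^\infty j_K(r)^2\,dr=\frac\pi{4K+2},\qquad
 \int_0^\infty j_K(r)^2\,\frac{dr}r=\frac1{2K(K+1)} .
\]
As $K\to\infty$, the measures $|g_K|^2d\sigma$ converge weakly to normalized
arc length on the equator $\omega_3=0$. Integration in polar coordinates
therefore yields, with an absolute constant $c>0$,
\[
 \liminf_{K\to\infty}K\norm{Ef\,Eg_K}_2^2
 \ge c\int_0^{2\pi}D(\cos\phi,\sin\phi,0)^2\,d\phi .
\]
The trigonometric polynomial $T(\phi)=f(\cos\phi,\sin\phi,0)$ has degree less
than $2L$, and satisfies $|T|\le T(0)=3L^2$ and $|T(\pi)|=L$. Bernstein's
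inequality gives $|T'|\le6L^3$, so $|T(\phi)|-|T(\phi+\pi)|\ge L^2$ for
$|\phi|\le1/(12L)$. The last integral is thus at least $L^3/6$. Consequently
\[
 \norm{Ef\,Eg_K}_2^2\ge c'\frac LK\norm f_2^2\norm{g_K}_2^2
\]
for every even $L$ and all sufficiently large $K$, with an absolute constant
$c'>0$. This completes the proof of Theorem~\ref{thm:bilinear}.\qed

\section{Comparison and limitations}
The proof of the bilinear inequality in \cite{SS} divides $\RR^3$ into an inner
ball, a Fresnel region and a far field. It uses the finite Hankel expansion,
localization of spectral multiplier kernels, Sogge's local mass bound, an
Agmon--H\"ormander tube estimate, iterated integration by parts for the leakage
outside angular cutoffs, and a count of sectors over dyadic shells. Here all of
these are replaced by the identity \eqref{eq:key} and the three lemmas of
Section~\ref{sec:circles}. Parallel and antiparallel directions need no
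separate treatment, since the powers of $\sin\theta$ and $\cos\theta$ in $B$
are exactly those in \eqref{eq:polar}. No turning point has to be analyzed
either: the orders $m$ outside the range of Lemma~\ref{lem:legendre} carry a
large weight, and the addition theorem suffices for them.

The passage to the Besov estimate in \cite{SS} relies on the spherical
Littlewood--Paley inequality. The summation \eqref{eq:absolute} uses no
cancellation between blocks, and so it also bounds $\sum_j|EP_jg|$ in $L^4$.

Our argument depends on the rotational symmetry of the sphere and on the
exponent $4$, and we make no claim for other surfaces or dimensions. For the
optimality of the Besov summation exponent, the dual restriction estimate and
the applications to the cubic Helmholtz equation, we refer to \cite{SS}.

\begin{thebibliography}{99}
\bibitem{bourgain1998} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Internat. Math. Res. Notices (1998), no. 5, 253--283.

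\bibitem{ccm2019} V. Casarino, P. Ciatti and A. Martini, \emph{From refined estimates for spherical harmonics to a sharp multiplier theorem on the Grushin sphere}, Adv. Math. \textbf{350} (2019), 816--859.

\bibitem{dlmf} NIST Digital Library of Mathematical Functions, Chapters 10 and 14. \url{https://dlmf.nist.gov/}.

\bibitem{fefferman1970} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem{foschi2015} D. Foschi, \emph{Global maximizers for the sphere adjoint Fourier restriction inequality}, J. Funct. Anal. \textbf{268} (2015), 690--702.

\bibitem{hpq} R. Hielscher, D. Potts and M. Quellmalz, \emph{An SVD in spherical surface wave tomography}, arXiv:1706.05284 (2017).

\bibitem{killipvisan2013} R. Killip and M. Vi\c{s}an, \emph{Nonlinear Schr\"odinger equations at critical regularity}, in: Evolution Equations, Clay Math. Proc. \textbf{17}, Amer. Math. Soc., Providence, 2013, 325--437.

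\bibitem{SS} R. Shahmurov and V. Shahmurov, \emph{Angular Besov refinement of the spherical Stein--Tomas theorem}, arXiv:2611.09507 (2026).

\bibitem{stein1993} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

\bibitem{steinweiss1971} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, Princeton, 1971.

\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. \textbf{23}, Providence, 1975.

\bibitem{tomas1975} P. A. Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.
\end{thebibliography}
\end{document}
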